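\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\CC{\mathcal{C}}
\def\F{\mathcal{F}}
\def\af{\mathfrak{a}}
\def\gf{\mathfrak{g}}
\def\hf{\mathfrak{h}}
\def\bs{\backslash}
\def\Log{\operatorname{Log}}
\def\sLog{\operatorname{sLog}}
\def\strop{\operatorname{strop}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\newcommand{\al}[1]{\mathbf{#1}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{THM}{Theorem}
\newtheorem{CORO}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\begin{document}

\title{A logarithm map for real spherical spaces and the topology of $K\bs G/H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z=G/H$ be a real spherical space and $K$ a maximal compact subgroup of $G$. We construct a logarithm map which identifies $K\bs Z$ with an explicit cone complex. The complex has one copy of the compression cone for each open orbit of a minimal parabolic subgroup. Two copies are glued along the wall of a simple root when the parabolic subgroup of that root joins the two orbits. The stabilizers in $K$ are the maximal compact subgroups of the degenerations of $H$. We then find the topological type of $K\bs Z$: it is always a finite linear quotient of a Euclidean space, and it is a Euclidean space or a closed half-space whenever $H$ is connected. Finally, the amoeba of every semialgebraic subset of $Z$ lies at finite distance from its tropicalization. These results carry the program of Batyrev, Harada, Hofscheier and Kaveh from complex spherical varieties to all real spherical spaces.
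\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The coordinatewise logarithm $(\C^*)^n\to\R^n$ does two jobs. Its fibers are the orbits of the compact torus, and it sends a subvariety to an \emph{amoeba} which, seen from far away, is the tropical variety \cite{Jo}. Batyrev, Harada, Hofscheier and Kaveh \cite{BHHK} asked for a map doing both jobs on a complex spherical homogeneous space $G/H$. They recorded Batyrev's conjecture that, for a maximal compact subgroup $K$, the space $K\bs G/H$ is homeomorphic to the valuation cone, with stabilizers the maximal compact subgroups of the satellites of $H$ \cite{BM}. They also asked whether spherical amoebae converge to the spherical tropicalization of \cite{TV}; see \cite{KM,DK} for earlier results. According to the account in \cite{Q}, Timashev has since established the homeomorphism and compared the two stratifications, and Stor has treated symmetric spaces and the triple space.

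The Cartan decomposition, which is the model for these questions, is a theorem about real groups. So let $G$ be a real reductive group with minimal parabolic subgroup $P=MAN$, and let $Z=G/H$ be a \textbf{real spherical space}: a homogeneous space of algebraic type on which $P$ has an open orbit. The class contains the complex spherical spaces, their real forms, and the reductive symmetric spaces. It also contains spaces whose complexification is not spherical. For symmetric spaces, $K\bs Z$ was described by Flensted-Jensen and Rossmann \cite{FJ,Ro}. In general, the best result we know is the polar decomposition of Knop, Kr\"otz, Sayag and Schlichtkrull \cite{KKSS}. There $K$ is replaced by a larger compact set, so the orbit space is seen only up to bounded error.

In this paper we determine $K\bs Z$ for every real spherical space. The real counterpart of the valuation cone is the \textbf{compression cone} $\V$. It lies in a quotient $\af_Z$ of $\af$, whose dimension $r$ is the real rank of $Z$, and it is cut out by the spherical roots. One cone is no longer enough: for $\SL_2(\R)/A$ the cone is a half-line, while the orbit space is a line.

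Let $\W$ be the finite set of open $P$-orbits in $Z$. For a simple restricted root $\alpha$, let $P_\alpha\supset P$ be the corresponding parabolic subgroup. We will see that each $P_\alpha w$, $w\in\W$, contains at most two open $P$-orbits. Let $s_\alpha$ be the involution of $\W$ that exchanges them. We will also see that if $s_\alpha\ne1$, then $\alpha$ is a multiple of a spherical root, so that it defines a wall of $\V$. We set
\[
\CC(Z)=(\W\times\V)/\!\sim\,,\qquad (w,v)\sim(s_\alpha w,v)\ \text{ whenever } s_\alpha\neq 1 \text{ and } \alpha(v)=0 .
\]
Write $[w,v]$ for the class of $(w,v)$, and $d$ for the path metric defined by a Euclidean norm on $\af_Z$. The local structure theorem provides base points $z_w\in w$. For $v\in\V$, the \textbf{degeneration} $H_{w,v}$ is the group of all limits of convergent sequences $g_n\in G$ such that $g_n$ fixes $e^{nv}z_w$.

\begin{THM}\label{main}
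Let $Z=G/H$ be a real spherical space. There is a $K$-invariant map $\Log\colon Z\to\CC(Z)$ with the following properties.
\begin{enumerate}
\item It induces a homeomorphism $K\bs Z\to\CC(Z)$.
\item If $\Log z=[w,v]$, then the stabilizer $K_z$ is conjugate to a maximal compact subgroup of $H_{w,v}$. Its conjugacy class depends only on $w$ and on the open face of $\V$ containing $v$.
\item The distance from $\Log(e^vz_w)$ to $[w,v]$ is bounded on $\W\times\V$.
\item For sequences $z_n,z_n'$ in $Z$, the distance $d(\Log z_n,\Log z'_n)$ is bounded if and only if $z'_n=g_nz_n$ for a bounded sequence $g_n\in G$.
\end{enumerate}
Any two such maps are isotopic through such maps.
\end{THM}

For complex groups $\W$ is a point and we recover Batyrev's statement, for which we claim no priority. In that case the orbit space is a convex cone, hence a manifold with boundary. Over $\R$ the gluing can produce topological singularities. Our second theorem says that they are mild, and that they disappear when $H$ is connected.

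\begin{THM}\label{type}
Let $Z=G/H$ be a real spherical space of real rank $r$.
\begin{enumerate}
\item $K\bs Z$ is homeomorphic to the quotient of $\R^r$ by a finite orthogonal group.
\item If $H$ is connected, then $K\bs Z$ is homeomorphic to $\R^r$ or to $\R^{r-1}\times\R_{\ge0}$. The first case occurs exactly when every spherical root is a multiple of a simple root $\alpha$ such that $s_\alpha$ has no fixed point in $\W$.
\end{enumerate}
\end{THM}

The map $\Log$ also does the second job of the classical logarithm. Call a subset of $Z$ \emph{semialgebraic} if it is the image of a semialgebraic subset of $G$. A \emph{curve} in $Z$ will mean the projection of a continuous semialgebraic map $(0,1)\to G$.

\begin{THM}\label{amoeba}
For every curve $\gamma$ in $Z$, the limit $\strop(\gamma)=\lim_{t\to0}\Log\gamma(t)/|\log t|$ exists. For every nonempty semialgebraic set $Y\subset Z$, the points $\strop(\gamma)$ with $\gamma$ in $Y$ are the rational points of a finite union $\strop(Y)\subset\CC(Z)$ of rational polyhedral cones. The amoeba $\Log(Y)$ is at finite Hausdorff distance from $\strop(Y)$.
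\end{THM}

The same method answers the convergence question of \cite{BHHK}.

\begin{CORO}\label{complex}
Let $G/H$ be a complex quasi-affine spherical homogeneous space. Let $\sLog_t=(\log_t\phi_{\lambda_i})_{i=1}^s$ be the spherical logarithm of \cite{BHHK}, for generators $\lambda_i$ of the weight monoid. For every subvariety $Y$, the set $\sLog_t(Y)$ is within Hausdorff distance $O(1/|\log t|)$ of the closure in $\R^s$ of the spherical tropicalization of $Y$.
\end{CORO}

Let us indicate the proofs and the ideas we borrow. We cut the compactifications of Knop and Kr\"otz \cite{KK,DKKS} along their boundary. This gives a manifold with corners on whose open faces $G$ is transitive. Mostow's fibration \cite{Mo} and a stretching argument in the manner of Brown and Kwun \cite{Bro,Kw} show that each closed face, modulo $K$, is the cone over its boundary. These cones assemble to Theorem~\ref{main}. Operators like the $s_\alpha$ were introduced for split groups by Cupit-Foutou and Timashev \cite{CT}, following Knop. They need not satisfy the braid relations. We show that they nevertheless define an action of a finite Coxeter group. For connected $H$, a general position argument in the Tits building shows that the stabilizer is generated by reflections and rotations. Theorem~\ref{type} then follows from a theorem of Lange \cite{La}, which builds on work of Mikhailova.

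Section~\ref{sec-prelim} collects the background. Section~\ref{sec-log} constructs the logarithm on manifolds with corners, for arbitrary Lie groups with finitely many components. Theorems~\ref{main}, \ref{type} and \ref{amoeba} are proved in Sections~\ref{sec-glue}, \ref{sec-type} and \ref{sec-amoeba}. Section~\ref{sec-ex} contains examples.

\section{Preliminaries on real spherical spaces and their compactifications}\label{sec-prelim}

\subsection{Background on real spherical geometry}
Boldface letters denote algebraic groups and varieties over $\R$. Let $\al G$ be connected reductive, let $\al H\subset\al G$ be a subgroup, and put $\al Z=\al G/\al H$, with base point $z_0$. Let $G$ be an open subgroup of $\al G(\R)$ and $H$ an open subgroup of $G\cap\al H(\R)$. This is the meaning of ``algebraic type'': $Z=G/H$ is a finite covering of a $G$-orbit in $\al Z(\R)$.

We assume that $\al Pz_0$ is open for a minimal parabolic subgroup $\al P=\al{MAN}$, and write $P=G\cap\al P=MAN$ with $A=\exp\af$. Let $\Delta$ be the set of simple restricted roots and $\af^-$ the closed negative chamber. We use the following facts. They come from \cite[Theorem 2.3]{KKS} and \cite[Theorem 7.1, Corollaries 7.5, 7.12, 9.7]{KK}, and are set out in \cite[Sections 2 and 3]{DKKS}.

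\smallskip\noindent
\textbf{(F1) Local structure.} For a suitable choice of $\al{MA}$, there is a parabolic subgroup $\al{LU}\supset\al P$, with Levi subgroup $\al L\supset\al{MA}$, with the following properties. The slice $\al S=\al Lz_0$ equals $\al{MA}z_0$, and $\al U\times\al S\to\al Pz_0$ is an isomorphism. The group $\al N\cap\al L$ acts trivially on $\al S$, and $\al A$ acts through a free action of the split torus $\al A_Z=\al A/(\al A\cap\al H)$. Moreover $\al S(\R)=M^\circ\,\al A_Z(\R)z_0$.

\smallskip\noindent
\textbf{(F2) Compression cone.} Let $\af_Z$ be the Lie algebra of $\al A_Z(\R)$. Then $\V=\{v\in\af_Z:\sigma(v)\le0\text{ for all }\sigma\in\Sigma\}$, where the set $\Sigma$ of spherical roots consists of linearly independent characters of $\al A_Z$. They are nonnegative combinations of simple roots, so $\V$ contains the image of $\af^-$.

\smallskip\noindent
\textbf{(F3) Compactification.} Fix a regular fan $\F$ with support $\V$, and let $\al T$ be its toric variety. There is a smooth equivariant embedding $\al Z\subset\al Z(\F)$ with $\al Z(\F)(\R)$ compact. It contains $\al Z_0=\al U\times(\al S\times_{\al A_Z}\al T)$ as a $\al P$-stable open set. Its $\al G$-orbits correspond bijectively to the cones $\tau\in\F$. They are represented by $\hat z_\tau=\lim_{t\to\infty}e^{tv}z_0$, with $v$ in the relative interior $\tau^\circ$. The isotropy algebra of $\hat z_\tau$ is normalized by the (preimage in $\af$ of the) span of the smallest face of $\V$ containing $\tau$.

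\smallskip
Let $S\subset Z$ be the preimage of $\al S(\R)$. By (F1), the union of the open $P$-orbits in $Z$ is $U\times S$, and $\W$ is the set of $MA$-orbits in $S$. We choose $z_w\in w\cap S$. The group $A_Z=\exp\af_Z$ acts freely on $S$.

\begin{Lem}\label{chains}
Let $G$ act on a manifold in which the union of the open $P$-orbits is dense, and let $w_0$ be one of them. The open $P$-orbits in $P_{\alpha_k}\cdots P_{\alpha_1}w_0$ are the last terms of the sequences $w_0,\dots,w_k$ of open $P$-orbits with $w_i\subset P_{\alpha_i}w_{i-1}$.
\end{Lem}

\begin{proof}
Let $E$ be open and $P$-stable. An open orbit in $P_\alpha E$ meets $pE$ in a nonempty open set for some $p\in P_\alpha$. Hence it meets $pw$ for an open orbit $w\subset E$. Now use induction on $k$.
\end{proof}

\begin{Th}[Mostow \cite{Mo}]\label{mostow}
Let $O$ be a homogeneous space of a Lie group $G$. Suppose that $G$ and the stabilizers have finitely many components, and let $K\subset G$ be maximal compact. Then there is $m\in O$ such that $L=K_m$ is maximal compact in $G_m$, and $O$ is $K$-equivariantly diffeomorphic to $K\times_LV$ for an orthogonal representation $V$ of $L$.
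\end{Th}

We call $V$ the \emph{Mostow fiber} and the zero section the \emph{core}. Note that $\dim V=\dim O-\dim K+\dim L$ depends only on the isotropy algebra.

\subsection{Compactifications with corners}
Let $X$ be a compact manifold with corners, equipped with smooth functions $x_\rho\ge0$ indexed by a finite set $R$. We require that near each point the $x_\rho$ vanishing there, together with further functions $y_j$, form a chart in $\R_{\ge0}^k\times\R^{n-k}$. Put $X_\rho=\{x_\rho=0\}$. The fields $x_\rho\partial/\partial x_\rho$ and $\partial/\partial y_j$ are local frames of the \emph{logarithmic tangent bundle}. The next definition imitates \cite{Bri}.

\begin{Def}
Let a Lie group $G$ with finitely many components act smoothly on $X$, preserving every $X_\rho$, and transitively on the interior $X^\circ$. We call $X$ \textbf{log homogeneous} if $\gf$ spans the logarithmic tangent bundle and all stabilizers have finitely many components.
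\end{Def}

For $\tau\subset R$, let $X_\tau=\bigcap_{\rho\in\tau}X_\rho$. This is a compact manifold with corners, and we say that the points of its interior $X_\tau^\circ$ have \emph{type} $\tau$. If $X$ is log homogeneous, an orbit $O$ of type $\tau=\tau(O)$ is a union of components of $X_\tau^\circ$, and $\overline O$ is a union of components of $X_\tau$. So there are finitely many orbits, and
\begin{equation}\label{unique}
\text{for each orbit $O'$ and each $\tau\subset\tau(O')$, exactly one orbit $O$ of type $\tau$ has $O'\subset\overline O$.}
\end{equation}

We return to the real spherical space $Z$. Let $R$ be the set of rays of $\F$, with primitive generators $e_\rho$. We identify a cone with its set of rays. By (F3), the boundary of $\al Z(\F)$ has simple normal crossings, with components $\al D_\rho$. Let $X'$ be obtained by cutting $\al Z(\F)(\R)$ along the $\al D_\rho(\R)$. A point of $X'$ is a real point of $\al Z(\F)$ together with a local side of each $\al D_\rho(\R)$ passing through it. Then $X'$ is a compact $G$-manifold with corners, with interior $\al Z(\R)$.

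A manifold with corners is homotopy equivalent to its interior. Hence $Z\to\al Z(\R)$ extends uniquely, and equivariantly, to a finite covering $X\to X'$ of a union of components. For $x_\rho$ we take a norm of the canonical section of $\mathcal O(\al D_\rho)$.

\begin{Prop}\label{corner}
This $X$ is log homogeneous, with interior $Z$. For $v\in\tau^\circ$, the limit $m_{w,\tau}=\lim_{t\to\infty}e^{tv}z_w$ exists and does not depend on $v$. Put $O_{w,\tau}=Gm_{w,\tau}$.
\begin{itemize}
\item[(a)] The closure of $\{e^vz_w:v\in\V\}$ lies in $\bigcup_\tau Am_{w,\tau}$. For $v=\sum_{\rho\in\tau}v_\rho e_\rho\in\tau$ we have $-\log x_\rho(e^vz_w)=v_\rho+O(1)$, where $v_\rho=0$ for $\rho\notin\tau$.
\item[(b)] The part of $X^\circ_\tau$ over $\al Z_0$ is dense, and it is the disjoint union of the open orbits $Pm_{w,\tau}$, $w\in\W$. All points of $Z$ near a point of $Pm_{w,\tau}$ lie in $w$.
\item[(c)] If $\dim\tau=r$, the orbits $O_{w,\tau}$, $w\in\W$, are distinct.
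\item[(d)] Let $\tau\subset\tau'$, with $\tau^\circ$ and $\tau'^\circ$ in the same open face of $\V$. If $gm_{w,\tau}=m_{w',\tau}$, then $gm_{w,\tau'}=m_{w',\tau'}$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $T_+$ be the nonnegative part of $\al T(\R)$. Cutting $\al T(\R)$ gives $\al A_Z(\R)\times_{A_Z}T_+$. Torsors under a split torus are Zariski locally trivial, so the part of $X$ over $\al Z_0$ is
\[
X_0=U\times(S\times_{A_Z}T_+).
\]
The closure of $\exp\V$ in $T_+$ is a union of cubes $[0,1]^r$ with coordinates $e^{-v_\rho}$. The real points of a proper subvariety of a $\al G$-orbit are nowhere dense among the real points of the orbit. These remarks give the limits, (a) and (b).

The Lie algebra of $P$ spans the logarithmic tangent bundle on $X_0$. Every $G$-orbit is open in its stratum, so it meets $X_0$. Each stabilizer has finite index in the real points of an algebraic group. Hence $X$ is log homogeneous.

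(c) The group $A$ fixes $m=m_{w,\tau}$. Its weights on $T_m(Gm)=\mathfrak u\oplus T(S/A_Z)$ are positive roots or zero. So the opposite unipotent group $\overline N$ fixes $m$. As $P\overline N$ is dense in $G$, the orbit $Pm$ is dense in $Gm$. Now apply (b).

(d) Take $\xi\in\tau'^\circ$. The open $\al P$-orbit in $\al G\hat z_\tau$ is the product of $\al U$ with a quotient of $\al S$. Letting $\xi$ act on the second factor gives a $\al P$-invariant vector field $\xi^*$ on it. By (F3), $\xi$ normalizes the isotropy algebra of $\hat z_\tau$. So near $\hat z_\tau$ there is a vector field which commutes with $\gf$ and equals $\xi^*$ at $\hat z_\tau$. Both fields commute with the locally transitive Lie algebra of $\al P$, so they coincide nearby.

Thus $\xi^*$ commutes with $\gf$ and extends to a $\al G$-invariant field on $\al G\hat z_\tau$. It lifts to $X^\circ_\tau$, where its flow commutes with $G$. Therefore $ge^{t\xi}m_{w,\tau}=e^{t\xi}m_{w',\tau}$, and we let $t\to\infty$.
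\end{proof}

\section{Log homogeneous manifolds, the logarithm map, and $K$-orbits}\label{sec-log}

In this section $X$ is any log homogeneous $G$-manifold and $K\subset G$ is maximal compact. After averaging, we may assume that the $x_\rho$ are $K$-invariant.

To an orbit $O$ attach the orthant $C_O=\R_{\ge0}^{\tau(O)}$, with interior $C_O^\circ$. If $O'\subset\overline O$, identify $C_O$ with the corresponding coordinate face of $C_{O'}$. By \eqref{unique} this defines a cone complex $\CC(X)=\bigsqcup_OC_O^\circ$. It carries coordinate functions $v_\rho$ and a path metric $d$.

\begin{Th}\label{general}
There is a $K$-invariant map $\Log\colon X^\circ\to\CC(X)$ which induces a homeomorphism from $K\bs X^\circ$ and has the following properties, for every orbit $O$ and every $m\in O$.
\begin{itemize}
\item[(a)] If $\Log z\in C_O^\circ$, then $K_z$ is conjugate to a maximal compact subgroup of $G_m$.
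\item[(b)] For $z$ in some neighborhood of $m$, the point $\Log z$ is at bounded distance from $(-\log x_\rho(z))_{\rho\in\tau(O)}\in C_O$.
\end{itemize}
\end{Th}

Mostow's fibration has no reason to extend to the boundary $\partial O=\overline O\setminus O$. The first lemma gets around this.

\begin{Lem}\label{cone}
Let $\Theta$ be the core of an orbit $O=K\times_LV$. There is a $K$-equivariant homeomorphism $c\colon\partial O\times[0,\infty)\to\overline O\setminus\Theta$ with $c(b,0)=b$. In particular, $K\bs\partial O$ and $(V\setminus0)/L$ have the same number of components.
\end{Lem}

\begin{proof}
If $\partial O$ is empty, then $V=0$ and there is nothing to prove. Otherwise, call an equivariant open embedding $c\colon\partial O\times[0,\infty)\to\overline O\setminus\Theta$ with $c(b,0)=b$ a \emph{collar}. The short-time flow of a $K$-invariant, strictly inward pointing vector field gives one, after reparametrization. The norm on $V$ is a proper function on $O$. So it extends continuously to $\nu\colon\overline O\to[0,\infty]$, with $\nu^{-1}(\infty)=\partial O$.

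Fix a collar $c$ and an integer $n\ge1$. Put $B_t=c(\partial O\times[0,t))$ and $E=\{\nu\ge1/n\}$. We claim that there is a collar $c'$ which agrees with $c$ on $\partial O\times[0,n]$ and satisfies $c'(\partial O\times[0,n+1))\supset E$.

By compactness, there are $a>0$ and then $\delta\in(0,n)$ such that
\[
\{\nu\ge a\}\subset B_{n+1},\qquad \overline{B_\delta}\subset\{\nu\ge a+1\}.
\]
Reparametrizing the collar lines gives an equivariant homeomorphism $f$ of $\overline O$ which is the identity outside $B_{n+1}$ and maps $\overline{B_n}$ onto $\overline{B_\delta}$. The compact set $f(E)$ misses $\Theta$. So reparametrizing the rays of $V$ gives an equivariant homeomorphism $k$ of $\overline O$ which fixes $\Theta$ and $\{\nu\ge a+1\}$ pointwise and satisfies $k(\{\nu\ge a\})\supset f(E)$. Then $f^{-1}kf$ fixes $\overline{B_n}$ and $\Theta$ pointwise, and it maps $B_{n+1}$ onto a set containing $E$. The collar $c'=f^{-1}kfc$ proves the claim.

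Apply the claim successively for $n=1,2,\dots$. The collars stabilize on each $\partial O\times[0,n]$, and their limit is a surjective collar.
\end{proof}

Let $Q\subset\CC(X)$ be the set where all coordinates are at most $1$, and let $1_O=(1,\dots,1)\in C_O$. If we replace by $0$ all coordinates of $v\in Q$ that are less than $1$, we obtain $1_O$ for a unique orbit $O$. This partitions $Q$ into sets $Q_O$, and $\overline{Q_O}=\bigsqcup_{O'\subset\overline O}Q_{O'}$. Put $\partial Q_O=\overline{Q_O}\setminus Q_O$. The map
\begin{equation}\label{radial}
\partial Q_O\times[0,\infty)\to\overline{Q_O}\setminus\{1_O\},\qquad(v,t)\mapsto1_O+e^{-t}(v-1_O),
\end{equation}
is a homeomorphism, and the image of $(v,t)$ lies in the same open cone as $v$.

\begin{Lem}\label{cube}
There is a continuous $K$-invariant map $h\colon X\to Q$ which induces a homeomorphism $K\bs X\to Q$ and satisfies $h(O)=Q_O$ for every orbit $O$. If $h(m)\in C^\circ_{O'}$, then $K_m$ is conjugate to a maximal compact subgroup of the stabilizer of a point of $O'$.
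\end{Lem}

\begin{proof}
We define $h$ on $\overline O$ by induction on $\dim O$. It is already defined on $\partial O$. Send the core to $1_O$, and send $c(b,t)$ to the image of $(h(b),t)$ under \eqref{radial}. By Lemma~\ref{cone}, the induced bijection of compact Hausdorff spaces $K\bs\overline O\to\overline{Q_O}$ is a homeomorphism away from one point. Hence it is a homeomorphism. The stabilizer of $c(b,t)$ is $K_b$, and the stabilizers on the core are given by Theorem~\ref{mostow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We first identify $X^\circ$ with
\[
X^+=\{(m,u)\in X\times\R_{\ge0}^R:\ u_\rho x_\rho(m)=0\text{ for all }\rho\}.
\]
A partition of unity and averaging give a $K$-invariant vector field $\eta_\rho$ near $X_\rho$ which is tangent to the other $X_{\rho'}$ and satisfies $\eta_\rho x_\rho=1$. After rescaling, its flow identifies $\{x_\rho\le2\}$ with $X_\rho\times[0,2]$. Define $p_\rho\colon X\to X$ to be $(b,t)\mapsto(b,\max(0,2t-2))$ on this set and the identity elsewhere. Put $\ell_\rho=\max(0,-\log x_\rho)$. Then $(p_\rho,\ell_\rho)$ is an equivariant homeomorphism
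\[
X\setminus X_\rho\to\{(m,u)\in X\times\R_{\ge0}:ux_\rho(m)=0\}.
\]
By tangency, $p_\rho$ changes each other $x_{\rho'}$ by a factor bounded above and away from $0$. Applying these maps one after another, we get an equivariant homeomorphism
\begin{equation}\label{plus}
(p,u)\colon X^\circ\to X^+,\qquad u_\rho=-\log x_\rho+O(1).
\end{equation}
Here $p$ is the composite of the $p_\rho$. It is continuous on $X$ and maps each component of each $X_\tau$ into itself.

Set $\Log z=h(p(z))+u(z)$. The sum makes sense, because $u_\rho>0$ forces the coordinate $\rho$ of $h(p(z))$ to be $1$. Every $v\in\CC(X)$ is such a sum in exactly one way, namely $\min(v,1)+\max(v-1,0)$ coordinatewise. Hence $\Log$ induces a homeomorphism. The points $\Log z$ and $h(p(z))$ lie in the same open cone and $K_z=K_{p(z)}$, which proves (a).

If $z$ is close to $m\in O$, then $u_\rho(z)>0$ for $\rho\in\tau=\tau(O)$, so $p(z)\in X_\tau$. Also $p(z)$ is close to $p(m)\in\overline O$, and $\overline O$ is open in $X_\tau$. Hence $p(z)\in\overline O$, and $\Log z$ lies in an orthant having $C_O$ as a face. Now (b) follows from \eqref{plus}.
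\end{proof}

Write $x_\rho(gm)=\chi_\rho(g,m)x_\rho(m)$, where $\chi_\rho$ is a smooth positive function on $G\times X$.

\begin{Prop}\label{coarse}
\textup{(a)} For sequences $z_n,z'_n\in X^\circ$, the distance $d(\Log z_n,\Log z'_n)$ is bounded if and only if $z'_n=g_nz_n$ with $g_n$ bounded.

\textup{(b)} Let $z_n\in X^\circ$ converge to $m\in O$. The limits of convergent sequences $g_n\in G_{z_n}$ form the kernel of the homomorphism $(\chi_\rho(\cdot,m))_{\rho\in\tau(O)}\colon G_m\to\R_{>0}^{\tau(O)}$. This kernel has the same maximal compact subgroups as $G_m$.
\end{Prop}

\begin{proof}
Fix a right invariant Riemannian metric on $G$. In a small box chart, suppose that the coordinates $(\log x_\rho,y_j)$ of two interior points differ by at most $\delta$. The segment joining them in these coordinates has velocity $O(\delta)$ in the logarithmic tangent bundle. Lift the velocity to $\gf$ by a smooth splitting and integrate. We find:
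\begin{itemize}
\item[($*$)] the two points differ by an element of $G$ at distance $O(\delta)$ from the identity.
\end{itemize}

(a) Passing to subsequences, we may assume that $z_n\to m\in O$ and $z'_n\to m'\in O'$. If $z'_n=g_nz_n$ with $g_n$ bounded, then $O=O'$ and the differences $\log x_\rho(z'_n)-\log x_\rho(z_n)$ are bounded. Theorem~\ref{general}(b) then bounds the distance.

Conversely, suppose that the distance is bounded. Then these differences are bounded, so $O$ and $O'$ have the same type $\tau$. For large $n$, a shortest path from $\Log z_n$ to $\Log z'_n$ stays in the set where $v_\rho>0$ for all $\rho\in\tau$. By \eqref{unique}, different orbits of type $\tau$ give different components of this set. So $O=O'$. Translate $z_n$ by an element taking $m$ to $m'$ and apply ($*$).

(b) A limit $g$ fixes $m$, and $\chi_\rho(g,m)=\lim\chi_\rho(g_n,z_n)=1$. Conversely, let $g$ be in the kernel. By ($*$) we have $z_n=g'_ngz_n$ with $g'_n\to e$, so $g$ is a limit. Finally, $\R_{>0}^{\tau(O)}$ has no nontrivial compact subgroup.
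\end{proof}

\section{Gluing the compression cones}\label{sec-glue}

Let $X$ be the compactification of $Z$ from Proposition~\ref{corner}. Define $j\colon\W\times\V\to\CC(X)$ by
\[
j\Big(w,\sum_{\rho\in\tau}v_\rho e_\rho\Big)=(v_\rho)\in C_{O_{w,\tau}}.
\]
This map is continuous, proper and surjective, so it is a quotient map. It can only identify pairs with the same $v$. Write $w\sim_vw'$ if $j(w,v)=j(w',v)$. For $v\in\tau^\circ$ this means $O_{w,\tau}=O_{w',\tau}$.

By \eqref{unique} and Proposition~\ref{corner}(d), the relation $\sim_v$ depends only on the open face of $\V$ containing $v$. By Proposition~\ref{corner}(c), it is equality for $v$ in the interior of $\V$. Proposition~\ref{corner}(a), Theorem~\ref{general}(b) and compactness give
\begin{equation}\label{flat}
d\big(\Log(e^vz_w),j(w,v)\big)=O(1).
\end{equation}

For a simple root $\alpha$, put $\af^-_\alpha=\af^-\cap\ker\alpha$. We will use that $e^{t\xi}pe^{-t\xi}$ converges as $t\to\infty$, for all $\xi\in\af^-_\alpha$ and $p\in P_\alpha$. The image of $\xi$ in $\af_Z$ is denoted $\bar\xi$.

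\begin{Lem}\label{wall}
Suppose that $P_\alpha w=P_\alpha w'$ with $w\neq w'$ in $\W$.
\begin{itemize}
\item[(a)] The root $\alpha$ is a positive multiple of a spherical root, and some $\xi\in\af^-_\alpha$ has $\bar\xi$ in the relative interior of the corresponding wall of $\V$.
\item[(b)] We have $w\sim_vw'$ for all $v$ in that wall.
\item[(c)] The only open $P$-orbits in $P_\alpha w$ are $w$ and $w'$.
\end{itemize}
\end{Lem}

\begin{proof}
Write $z_{w'}=pz_w$ with $p\in P_\alpha$, and let $\xi\in\af^-_\alpha$. The bounded sequence $e^{n\xi}pe^{-n\xi}$ takes $e^{n\xi}z_w$ to $e^{n\xi}z_{w'}$. By Proposition~\ref{coarse}(a) and \eqref{flat}, the numbers $n\,d(j(w,\bar\xi),j(w',\bar\xi))$ are bounded. Thus $w\sim_{\bar\xi}w'$.

It follows that the image of $\af^-_\alpha$ misses the interior of $\V$. Being convex, it lies in the wall of some spherical root $\sigma$. Then $\sigma$ vanishes on $\ker\alpha$, so $\sigma$ is a multiple of $\alpha$, and the factor is positive by (F2). The image of $\af^-_\alpha$ spans $\ker\sigma$, so it meets the relative interior of the wall. This proves (a). It also proves (b) on the relative interior, and hence on the whole wall by continuity of $j$.

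For (c), take a cone $\tau$ of dimension $r-1$ in the wall and let $O=O_{w,\tau}=K\times_LV$. Exactly one maximal cone $\tau'$ contains $\tau$. So $\partial O$ is the disjoint union of the closed orbits $O_{w'',\tau'}$ with $O_{w'',\tau}=O$. By Lemma~\ref{cone} there are at most two of them, since $(V\setminus0)/L$ has at most two components. Now (c) follows from (b).
\end{proof}

The lemma justifies the definitions of $s_\alpha$ and $\CC(Z)$ in the introduction. We put $\Delta_0=\{\alpha\in\Delta:s_\alpha\ne1\}$.

\begin{Prop}\label{identify}
The classes of $\sim_v$ are the orbits of the group generated by the $s_\alpha$ with $\alpha\in\Delta_0$ and $\alpha(v)=0$. Hence $j$ induces a homeomorphism $\CC(Z)\to\CC(X)$. In particular, taking $v=0$, the $s_\alpha$ act transitively on $\W$.
\end{Prop}

\begin{proof}
Each orbit lies in a class by Lemma~\ref{wall}(b). For the converse, let $v\in\tau^\circ$. The group $G$ is generated by $P$ and the $P_\alpha$. By Lemma~\ref{chains}, applied to $X_\tau^\circ$, it is enough to treat the case
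\[
pm_{w,\tau}=m_{w',\tau},\qquad p\in P_\alpha,\quad w\ne w'.
\]
By Proposition~\ref{corner}(b), $p$ takes some points of $w$ into $w'$. So $w'=s_\alpha w$, and we must show that $\alpha(v)=0$.

Suppose not, and take $\xi$ as in Lemma~\ref{wall}(a). Then $v+\epsilon\bar\xi$ is interior to $\V$ for $\epsilon>0$. For all small $\epsilon$ it lies in the relative interior of one cone $\tau'\supset\tau$, and $e^{t\xi}m_{w,\tau}\to m_{w,\tau'}$ as $t\to\infty$. The same holds for $w'$. So the limit of $e^{t\xi}pe^{-t\xi}$ takes $m_{w,\tau'}$ to $m_{w',\tau'}$. This gives $w\sim_{v+\epsilon\bar\xi}w'$ at an interior point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Identify $\CC(Z)$ with $\CC(X)$; the two metrics are bi-Lipschitz equivalent. Theorem~\ref{general} gives (1), equation \eqref{flat} gives (3), and Proposition~\ref{coarse}(a) gives (4). The first assertion of (2) follows from Theorem~\ref{general}(a) and Proposition~\ref{coarse}(b).

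For the second assertion, take $\tau\subset\tau'$ as in Proposition~\ref{corner}(d). Let $L$ and $L'$ be maximal compact subgroups of the stabilizers of $m_{w,\tau}$ and $m_{w,\tau'}$. By that proposition, $L$ is conjugate to a subgroup of $L'$. On the other hand, $j(w,\tau^\circ)$ lies in the closure of $j(w,\tau'^\circ)$. So the slice theorem for $K$ acting on $Z$ shows that $L'$ is conjugate to a subgroup of $L$. Two compact Lie groups with this property are conjugate.

Let $\Log'$ be another map with properties (1)--(4), and write $\Log'=f\circ\Log$. By (3) and (4), the homeomorphism $f$ moves points a bounded distance. So $f_t(c)=tf(c/t)$, for $0<t\le1$, extends to an isotopy with $f_0$ the identity. The stabilizer type is constant along open rays. Hence all the maps $f_t\circ\Log$ satisfy (1)--(4).
\end{proof}

\section{The topological type of the orbit space}\label{sec-type}

\subsection{A finite Coxeter group}
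Let $\alpha\ne\beta$ be simple roots. Let $m_{\alpha\beta}\in\{2,3,4,6\}$ be the corresponding entry of the Coxeter matrix of the restricted Weyl group, and let $P_{\alpha\beta}$ be the parabolic subgroup generated by $P_\alpha$ and $P_\beta$. A \textbf{residue} is an orbit of $\langle s_\alpha,s_\beta\rangle$ in $\W$. Join $w$ to $s_\alpha w$ by an $\alpha$-edge when they differ, and likewise for $\beta$. A residue is then a path with $k$ vertices or a cycle with $2k$ vertices. In both cases $s_\alpha s_\beta$ has order $k$ on it.

\begin{Lem}\label{bound}
Each residue is the set of open $P$-orbits in an open $P_{\alpha\beta}$-orbit, and $k\le m_{\alpha\beta}$.
\end{Lem}

\begin{proof}
By the Bruhat decomposition, $P_{\alpha\beta}$ equals both alternating products of $P_\alpha$ and $P_\beta$ with $m_{\alpha\beta}$ factors. So Lemma~\ref{chains} gives the first assertion. It also shows that any vertex can be reached from any other in $m_{\alpha\beta}$ alternating steps, with the first letter prescribed and with stationary steps allowed. For a cycle this gives $k\le m_{\alpha\beta}$. For a path, start at an end with a letter that fixes it. This gives $k-1\le m_{\alpha\beta}-1$.
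\end{proof}

To bound the order of $s_\alpha s_\beta$ on all of $\W$, we must show that $k=3$ does not occur together with an even $k$.

\begin{Lem}\label{hexagon}
If $m_{\alpha\beta}\le4$, no residue is a cycle with six vertices.
\end{Lem}

\begin{proof}
Suppose the residue of $P_{\alpha\beta}z$ is such a cycle. Let $G'$ be the Levi quotient of $P_{\alpha\beta}$, and let $H'$ be the identity component of the image of $G_z\cap P_{\alpha\beta}$. The open orbits of the real spherical space $G'/H'$ map onto our residue, compatibly with $s_\alpha$ and $s_\beta$. So they form a cycle whose length is a multiple of $6$. By Lemma~\ref{bound} the length is $6$. We may therefore assume that $\Delta=\{\alpha,\beta\}$, that $H$ is connected, and that $\W$ is a hexagon.

The open $H$-orbits in the compact manifold $B=G/P_\beta$ correspond to the $\beta$-edges. So there are three of them, $B_1,B_2,B_3$, and they are connected. Their complement $E$ is a real algebraic set. Hence its part of codimension one is a cycle modulo $2$ \cite[Proposition 11.1.1]{BCR}.

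Call the translates of $P_\alpha P_\beta/P_\beta\cong P_\alpha/P$ \emph{lines}. They are spheres of positive dimension. The stabilizer in $H$ of a generic line has exactly two open orbits on it, with dense union. These are the ends of an $\alpha$-edge, so they lie in two different $B_i$. Each of the three pairs $\{B_i,B_j\}$ occurs for an open set of lines. By Sard's theorem, we may take our lines transverse to a smooth stratification of $E$.

We claim that every loop in $B$ has even intersection number with $E$. By the Bruhat decomposition, $H_1(B;\mathbb F_2)$ vanishes unless the lines are circles, and in that case it is generated by a line. The stabilizer of a generic circle acts on it by projective transformations. Its identity component acts nontrivially, so it fixes at most two points. The complement of the two open orbits therefore consists of exactly two points. These are the points where the circle meets $E$, and the claim follows.

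Counting crossings with $E$ modulo $2$ now assigns to each $B_i$ a color in $\mathbb F_2$. Take a generic line for the pair $\{B_i,B_j\}$, and in it a generic path between the two open orbits. This path crosses $E$ transversally finitely many times, and otherwise stays in $B_i\cup B_j$. At some crossing it passes from $B_i$ to $B_j$, so these have different colors. We have found three distinct elements of $\mathbb F_2$, a contradiction.
\end{proof}

\begin{Lem}\label{three}
Let $G$ and $H$ be connected. If one residue is a path with three vertices, then every residue is a point or a path with three vertices.
\end{Lem}

\begin{proof}
Both roots lie in $\Delta_0$. Fix a cone $\tau$ of dimension $r-1$ in the wall of $\alpha$.

\emph{Step 1: $s_\alpha w\ne w$ if and only if the Mostow fiber of $O_{w,\tau}$ is one-dimensional.} Write $O_{w,\tau}=K\times_LV$. By the proof of Lemma~\ref{wall}(c) and Proposition~\ref{identify}, $s_\alpha w\ne w$ exactly when $(V\setminus0)/L$ has two components. This means that $\dim V=1$ and $L$ acts trivially.

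Suppose that $\dim V=1$ and $L$ acts nontrivially. By \eqref{plus}, $Z$ has an open subset equivariantly homeomorphic to $O_{w,\tau}\times\R_{>0}^\tau$. So the $K$-action on $Z$ has exceptional orbits filling a hypersurface. Write $Z=K\times_{L_0}V_0$ by Theorem~\ref{mostow}. Then the action of $L_0$ on $V_0$ has such orbits too. But $L_0$ is connected, because $H$ is. A smooth action of a connected compact group on a simply connected manifold has no such ``special exceptional'' orbits \cite[Theorem IV.3.12]{Bre}. This proves Step 1.

\emph{Step 2: labels.} Let $F\cong\{\pm1\}^r$ be the $2$-torsion subgroup of $\al A_Z(\R)$. Call $t\in F$ a \emph{label} of $w$ if $tz_0$ lies in the image of $w$ in $\al Z(\R)$. By (F1), every $w$ has a label. Put $\kappa_\alpha(t)=1$ if the Mostow fiber of $Gt\hat z_\tau$ is one-dimensional, and $\kappa_\alpha(t)=0$ otherwise.

The stabilizer $F_\alpha$ of $\hat z_\tau$ in $F$ has index two, and $\kappa_\alpha$ is $F_\alpha$-invariant. Thus $\kappa_\alpha\colon F\to\mathbb F_2$ is an affine function. If $t$ is a label of $w$, then $O_{w,\tau}$ is a finite covering of $Gt\hat z_\tau$. So by Step 1, $\kappa_\alpha(t)=1$ exactly when $s_\alpha w\ne w$, and we may write $\kappa_\alpha(w)$ for $\kappa_\alpha(t)$. Define $\kappa_\beta$ in the same way.

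Let $m_t\in X'$ be the limit of $e^{sv}tz_0$ as $s\to\infty$, for $v\in\tau^\circ$. For $f\in F_\alpha$, the points $m_t$ and $m_{tf}$ lie over the same point of $\al Z(\F)$. They differ by reversing the chosen sides of a set of divisors which depends only on $f$. This reversal commutes with $G$. Hence
\begin{equation}\label{shift}
m_{t'}\in Gm_t\ \Longrightarrow\ m_{t'f}\in Gm_{tf}\qquad(f\in F_\alpha).
\end{equation}

\emph{Step 3: every $\alpha$-edge changes $\kappa_\beta$.} Along the given path, $(\kappa_\alpha,\kappa_\beta)$ takes the values $(1,0)$, $(1,1)$, $(0,1)$. So $\kappa_\alpha$ is not constant, and $\{\kappa_\alpha=1\}$ is a single coset of $F_\alpha$. Let $t,t'$ be labels of the ends of the $\alpha$-edge of this path. Then $m_{t'}\in Gm_t$ and $\kappa_\beta(t')\ne\kappa_\beta(t)$.

Let $w$ be any vertex with $s_\alpha w\neq w$. It has a label $tf$ with $f\in F_\alpha$. By \eqref{shift}, the point $m_{t'f}$ lifts to $O_{w,\tau}$. By Proposition~\ref{corner}(b), it follows that $t'f$ is a label of $w$ or of $s_\alpha w$. Since $\kappa_\beta$ is affine, $\kappa_\beta(t'f)\ne\kappa_\beta(tf)$. Hence $t'f$ is a label of $s_\alpha w$, and $\kappa_\beta(s_\alpha w)\ne\kappa_\beta(w)$.

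By symmetry, every $\beta$-edge changes $\kappa_\alpha$. So a residue which is not a point has a vertex with values $(1,1)$, and the two neighbors of this vertex have values $(1,0)$ and $(0,1)$. It is a path with three vertices.
\end{proof}

\begin{Prop}\label{coxeter}
Let $W$ be the Coxeter group with generators indexed by $\Delta_0$ and with off-diagonal Coxeter matrix entries $\max(2,\operatorname{ord}(s_\alpha s_\beta))$. Then $W$ is finite, and it acts transitively on $\W$ through the $s_\alpha$.
\end{Prop}

\begin{proof}
The action exists by definition, and it is transitive by Proposition~\ref{identify}. We claim that $\operatorname{ord}(s_\alpha s_\beta)\le m_{\alpha\beta}$ whenever $m_{\alpha\beta}\le4$. The open $H^\circ$-orbits on the connected manifold $G/P$ map onto the open $H$-orbits, compatibly with all $s_\alpha$. So we may assume that $G$ and $H$ are connected. By the three lemmas, the orders on the residues are at most $m_{\alpha\beta}$, and they lie either all in $\{1,2,4\}$ or all in $\{1,3\}$. This proves the claim.

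A pair with $m_{\alpha\beta}=6$ is a whole component of the Dynkin diagram, and it contributes a finite factor of rank at most two. On the other components we have only deleted vertices and lowered labels in a positive definite Coxeter graph. The result is again positive definite \cite[\S2.6]{Hu}.
\end{proof}

\subsection{Reflections and rotations}
Let $\Gamma\subset W$ be the stabilizer of a point of $\W$, and let $W$ act on $\R^{\Delta_0}$ by its reflection representation. A \emph{reflection}, respectively a \emph{rotation}, is an orthogonal map whose fixed space has codimension one, respectively two.

\begin{Prop}\label{rotation}
If $H$ is connected, then $\Gamma$ is generated by reflections and rotations.
\end{Prop}

\begin{proof}
Let $\Gamma_0$ be the normal subgroup of $\Gamma$ generated by its reflections and rotations. Consider the projection
\[
\widetilde\W=W/\Gamma_0\to W/\Gamma=\W,
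\]
and let the roots outside $\Delta_0$ act trivially on both sets. Every nontrivial element conjugate into a standard subgroup of rank at most two is a reflection or a rotation. So the projection is injective on each orbit of such a subgroup.

View $G/P$ as the set of chambers of the Tits building of $G$; see \cite{AB} for the terminology. The union $\Omega$ of the open $H$-orbits is the set of real points of a Zariski open subvariety, and $H\bs\Omega=\W$. Two $\alpha$-adjacent chambers of $\Omega$ have images which are equal or exchanged by $s_\alpha$. So a gallery in $\Omega$ gives a walk in $\W$, and this walk lifts uniquely to $\widetilde\W$ from a given starting point. For a gallery inside a residue of the building of rank at most two, the end of the lift depends only on the starting point and the last chamber. Conversely, every walk in $\W$ lifts to a gallery in $\Omega$ starting at any chamber over its first vertex.

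Let $c\in\Omega$. We claim that for $c'$ in a dense open subset of $G/P$, the chamber $c'$ is opposite to $c$ and the apartment through $c$ and $c'$ lies in $\Omega$. After conjugation we may take $c=P$. The apartments through $c$ are then the sets $\{nuP\}_u$ with $n\in N$, where $u$ runs over the restricted Weyl group. The closure of each cell $NuP/P$ contains $c$. So $nuP\in\Omega$ is a nonempty Zariski open condition on $n$, which proves the claim. In particular, any two chambers of $\Omega$ are joined by a gallery in $\Omega$.

Next we show that a closed gallery $c_0,\dots,c_n=c_0$ in $\Omega$ has closed lifts. Choose one $c'$ which satisfies the claim for every $c_i$. The minimal galleries from $c_i$ to $c'$ lie in one apartment inside $\Omega$, and they are related by braid moves. So they all induce the same bijection $T_i$ from the fiber of $\widetilde\W$ over $c_i$ to the fiber over $c'$.

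Let $e$ be the projection of $c'$ to the panel shared by $c_i$ and $c_{i+1}$. There are minimal galleries from $c_i$ and from $c_{i+1}$ to $c'$ which step first to $e$ and agree afterwards. Hence the step from $c_i$ to $c_{i+1}$ induces $T_{i+1}^{-1}T_i$. The product of these maps around the gallery is the identity.

It follows that $\Omega\to\W$ lifts to a map $\phi\colon\Omega\to\widetilde\W$ compatible with the lifting of galleries. It is surjective, since walks lift to galleries. Any two such maps differ by a unique deck transformation. So the maps $\phi\circ h$, $h\in H$, define a homomorphism from $H$ to the finite deck group $\Gamma/\Gamma_0$. This homomorphism is trivial, because $H$ is generated by its one-parameter subgroups, which are divisible. Thus $\phi$ factors through $\W$. Hence $|\widetilde\W|\le|\W|$ and $\Gamma_0=\Gamma$.
\end{proof}

\begin{Th}[Lange \cite{La}]\label{lange}
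Let $\Gamma\subset\operatorname{O}(n)$ be a finite group generated by reflections and rotations. Then $\R^n/\Gamma$ is homeomorphic to $\R^{n-1}\times\R_{\ge0}$ if $\Gamma$ contains a reflection, and to $\R^n$ otherwise.
\end{Th}

\begin{proof}[Proof of Theorem~\ref{type}]
The space $\R^{\Delta_0}$ is glued from copies of a simplicial chamber indexed by $W$, with the copies $u$ and $us_\alpha$ sharing the wall $\alpha$. So $\R^{\Delta_0}/\Gamma$ is glued in the same way from copies indexed by $\Gamma\bs W\cong\W$. The spherical roots are linearly independent, and by Lemma~\ref{wall} they include multiples of the roots in $\Delta_0$. Therefore
\[
K\bs Z\cong\CC(Z)\cong(\R^{\Delta_0}/\Gamma)\times\R_{\ge0}^{\,|\Sigma|-|\Delta_0|}\times\R^{\,r-|\Sigma|}.
\]
As $\R_{\ge0}=\R/\{\pm1\}$, this proves (1). Part (2) follows from Proposition~\ref{rotation} and Theorem~\ref{lange}, because $\Gamma$ contains a reflection exactly when some $s_\alpha$ with $\alpha\in\Delta_0$ has a fixed point in $\W$.
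\end{proof}

\section{Spherical amoebae and spherical tropicalization}\label{sec-amoeba}

By Theorem~\ref{general}(b), the map $\Log$ is locally an ordinary logarithm, up to bounded error. This lets us use resolution of singularities as for a torus. For logarithmic limits of semialgebraic subsets of a real torus, see \cite{Al}.

\begin{proof}[Proof of Theorem~\ref{amoeba}]
As $t\to0$, a curve $\gamma$ converges to a point of some orbit $O\subset X$. By Puiseux expansion, $x_\rho(\gamma(t))$ is comparable to $t^{q_\rho}$ with $q_\rho$ rational. By Theorem~\ref{general}(b), $\strop(\gamma)$ exists and equals $(q_\rho)\in C_O$.

Let $Y$ be the image of a semialgebraic set $Y'\subset G$. Stratify the Zariski closure of $Y'$ into smooth irreducible varieties $\al Y$, on each of which every polynomial used to define $Y'$ vanishes identically or nowhere. Then $Y'\cap\al Y(\R)$ is a union of components of $\al Y(\R)$.

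By Hironaka's theorem, there is a smooth projective $\overline{\al Y}\supset\al Y$, with simple normal crossings boundary, such that the orbit map extends to a morphism from $\overline{\al Y}$ to a completion of $\al Z(\F)$. The set $\al Y(\R)$ is dense in $\overline{\al Y}(\R)$ and $\al Z(\F)(\R)$ is compact. So $\overline{\al Y}(\R)$ maps into $\al Z(\F)(\R)$.

Cover $\overline{\al Y}(\R)$ by finitely many small boxes $\{|y_i|<1\}$ in algebraic local coordinates, with boundary divisor $y_1\cdots y_k=0$. On a box, a local equation of each $\al D_\rho$ pulls back to a monomial in $y_1,\dots,y_k$ times a unit. The set $Y'\cap\al Y(\R)$ is a finite union of open orthants of these boxes. An orthant is connected. So, if the boxes are small enough, it maps into a single neighborhood in $X$ as in Theorem~\ref{general}(b). On it we have
\[
\Log=\sum_{i=1}^k(-\log|y_i|)\,c_i+O(1),
\]
with integral vectors $c_i$ in one $C_O$.

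Let $\strop(Y)$ be the union, over all strata and orthants, of the cones spanned by the $c_i$. It is at finite Hausdorff distance from $\Log(Y)$. As it is closed and conical, it contains $\strop(\gamma)$ for every curve $\gamma$ in $Y$. Conversely, each of its rational points has the form $\sum a_ic_i$ with rational $a_i\ge0$. This point is attained by a curve with $|y_i|=\frac12t^{a_i}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{complex}]
Take a smooth complete toroidal embedding of the complex variety $G/H$, with boundary divisors $D_\rho$ and corresponding valuations $e_\rho$. Let $X$ be its real oriented blow-up along the $D_\rho$. By the local structure theorem, $X$ is log homogeneous. Its strata are compact torus bundles over the $G$-orbits, so they are connected, and $\CC(X)$ is the real valuation cone.

Let $\Log$ be given by Theorem~\ref{general}. The preceding proof applies, with complex resolutions of the strata of $Y$ and with polydiscs in place of boxes. Every Puiseux point of $Y$ lifts to one of these resolutions, and its invariant valuation is given by its orders along the $D_\rho$. So the cones obtained make up the closure of the spherical tropicalization of $Y$.

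Recall that $\phi_\lambda=\sum|f_i|^2$ for an orthonormal basis $f_i$ of the irreducible module $V_\lambda\subset\C[G/H]$. Every nonzero $f\in V_\lambda$ has order $\langle e_\rho,\lambda\rangle$ along $D_\rho$. Remove this fixed part from the linear system. The remaining base locus is $G$-stable and lies in the union of the closures of the colors. It is empty, since the embedding is toroidal. Hence $\phi_\lambda$ is comparable to $\prod_\rho x_\rho^{2\langle e_\rho,\lambda\rangle}$. For $0<t<1$ this gives, uniformly in $z$,
\[
\log_t\phi_\lambda(z)=\frac{2\langle\Log z,\lambda\rangle+O(1)}{|\log t|}.
\]
The tropicalization is invariant under positive scaling, so the corollary follows.
\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Real quadratic forms}
Let $Z=\SL_n(\R)/\SO(p,q)$. The open orbits are represented by the diagonal forms with $p$ entries $+1$ and $q$ entries $-1$. The involution $s_{\alpha_i}$ exchanges the entries $i$ and $i+1$. So $\CC(Z)=\af/(S_p\times S_q)$. This is the parametrization given by the spectral theorem.

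\subsection{Oriented hyperbolic triangles}
Let $Z=\SL_2(\R)^3/\SL_2(\R)$, with the diagonal subgroup. Then $K\bs Z$ is the space of triples in the hyperbolic plane modulo orientation preserving isometries. There are two open orbits, the two cyclic orders of three points on the circle at infinity. Each of the three $s_\alpha$ exchanges them. So $\CC(Z)$ consists of two octants glued along their entire boundary, and it is homeomorphic to $\R^3$.

Here $Z=K\times_{\SO(2)}\C^2$, and $\C^2\to\C^2/\SO(2)$ is the cone over the Hopf fibration. A continuous section of $Z\to K\bs Z$ would give, near the vertex, a section of the Hopf fibration. So none exists. Since the quotient map is proper, no closed subset of $Z$ meets each $K$-orbit exactly once. Thus Theorem~\ref{main} cannot in general be obtained from a transversal, as it is in the classical Cartan decomposition.

For triangles in hyperbolic $n$-space with $n\ge3$, there is one open orbit and $K\bs Z$ is a single cone. For $n\ge4$ the complexification of $Z$ is not spherical, so this case is outside the complex theory.

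\subsection{Failure of the braid relations}
Let $G=\SL_3(\R)$ and $H=AN'$, where $N'$ is the center of $N$. The open $H$-orbits in $G/P$ correspond to the four open quadrants of $N/N'=\R^2$. The Iwasawa decomposition gives $K\bs Z\cong N/N'$, which has no boundary. So $\W$ is a cycle with four vertices, and $s_\alpha s_\beta$ has order $2$. Both simple roots are spherical, so $\V$ is a Weyl chamber of type $A_2$. A complex with four such chambers is not a quotient of the Weyl fan by a subgroup of $S_3$. Hence the group $W$ of Proposition~\ref{coxeter} cannot be replaced by the little Weyl group.

\subsection{A singular orbit space}
Let $G=\SL_2(\R)^3$, and let $H$ be generated by $A$ and $(n,n,n)$, where $n$ is the rotation matrix of angle $\pi/2$. The signed distances to three geodesics identify $K\bs G/A$ with $\R^3$, and $(n,n,n)$ acts on it by $-1$. So $K\bs Z=\R^3/\{\pm1\}$. This is the cone over $\R\mathbb P^2$, glued from four octants, and it is not a manifold with boundary. Thus connectedness of $H$ cannot be dropped from Theorem~\ref{type}(2).

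\begin{thebibliography}{DKKS}

\bibitem[AB]{AB} P. Abramenko and K. Brown, \emph{Buildings: theory and applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem[Al]{Al} D. Alessandrini, \emph{Logarithmic limit sets of real semi-algebraic sets}, Adv. Geom. 13 (2013).

\bibitem[BHHK]{BHHK} V. Batyrev, M. Harada, J. Hofscheier and K. Kaveh, \emph{Spherical amoebae and a spherical logarithm map}, arXiv:2403.09091.

\bibitem[BM]{BM} V. Batyrev and A. Moreau, \emph{Satellites of spherical subgroups}, arXiv:1610.07377.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Bre]{Bre} G. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Bri]{Bri} M. Brion, \emph{Log homogeneous varieties}, Proceedings of the XVIth Latin American Algebra Colloquium, 2007.

\bibitem[Bro]{Bro} M. Brown, \emph{The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. 12 (1961).

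\bibitem[CT]{CT} S. Cupit-Foutou and D. Timashev, \emph{Real orbits of complex spherical homogeneous spaces: the split case}, arXiv:1909.04958.

\bibitem[DK]{DK} R. Delloque and K. Kaveh, \emph{Generalized amoebas for subvarieties of $GL_n(\C)$}, arXiv:2212.03173.

\bibitem[DKKS]{DKKS} P. Delorme, F. Knop, B. Kr\"otz and H. Schlichtkrull, \emph{Plancherel theory for real spherical spaces: construction of the Bernstein morphisms}, J. Amer. Math. Soc. 34 (2021); arXiv:1807.07541.

\bibitem[FJ]{FJ} M. Flensted-Jensen, \emph{Spherical functions on a real semisimple Lie group. A method of reduction to the complex case}, J. Funct. Anal. 30 (1978).

\bibitem[Hu]{Hu} J. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Univ. Press, 1990.

\bibitem[Jo]{Jo} M. Jonsson, \emph{Degenerations of amoebae and Berkovich spaces}, Math. Ann. 364 (2016).

\bibitem[KM]{KM} K. Kaveh and C. Manon, \emph{Gr\"obner theory and tropical geometry on spherical varieties}, arXiv:1611.01841.

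\bibitem[KK]{KK} F. Knop and B. Kr\"otz, \emph{Reductive group actions}, arXiv:1604.01005. Numbering as quoted in \cite{DKKS}.

\bibitem[KKS]{KKS} F. Knop, B. Kr\"otz and H. Schlichtkrull, \emph{The local structure theorem for real spherical varieties}, Compos. Math. 151 (2015).

\bibitem[KKSS]{KKSS} F. Knop, B. Kr\"otz, E. Sayag and H. Schlichtkrull, \emph{Simple compactifications and polar decomposition of homogeneous real spherical spaces}, Selecta Math. 21 (2015).

\bibitem[Kw]{Kw} K. W. Kwun, \emph{Uniqueness of the open cone neighborhood}, Proc. Amer. Math. Soc. 15 (1964).

\bibitem[La]{La} C. Lange, \emph{Characterization of finite groups generated by reflections and rotations}, J. Topol. 9 (2016).

\bibitem[Mo]{Mo} G. D. Mostow, \emph{On covariant fiberings of Klein spaces}, Amer. J. Math. 77 (1955); \emph{Covariant fiberings of Klein spaces II}, Amer. J. Math. 84 (1962).

\bibitem[Q]{Q} \emph{From quadrics to determinants: Milnor fibres, symmetric spaces and orbit geometry}, arXiv:2612.09194.

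\bibitem[Ro]{Ro} W. Rossmann, \emph{The structure of semisimple symmetric spaces}, Canad. J. Math. 31 (1979).

\bibitem[TV]{TV} J. Tevelev and T. Vogiannou, \emph{Spherical tropicalization}, arXiv:1511.02203.

\end{thebibliography}

\end{document}
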